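# Deciding Equivalence of Discreet ν-Calculus Programs at All Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present an algorithm for observational equivalence in the ν-calculus, a simply typed language with fresh names. It works at every type, for programs that use the names they receive only for comparison with names they have generated. In particular, it applies to all programs of any type in which the type of names occurs only positively. Published decision procedures stop at first order. The algorithm refines a nominal observation table, a structure borrowed from automata learning, until the table is closed and consistent.

## 1. Introduction

Generating a fresh name is among the simplest computational effects. Pitts and Stark [14] isolated it in the ν-calculus, a call-by-value λ-calculus with Booleans and with names that can be created, passed around and compared. There is no assignment and no recursion. Even so, observational equivalence is delicate. Two standard examples are

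(1) νa. λx. (x = a) ≈ λx. false, at type ν → o,

(2) νa. νb. λf. (f a ⇔ f b) ≈ λf. true, at type (ν → o) → o.

The first holds because a is never disclosed. In the second both names are disclosed to f, and f may call the program again while holding one of them.

Pitts and Stark decided equivalence at first-order types and left higher types open. Their method already fails to prove (2). Stronger proof techniques followed [1, 3, 18, 21], but to our knowledge no decision procedure beyond first order has been published.

We approach this problem with an idea of Moerman, Sammartino, Silva, Klin and Szynwelski [11]. They run Angluin's learning algorithm [2] on an infinite observation table that is invariant under permutations of names. Defects of the table are found on orbit representatives, each defect is repaired by extending the table, and a chain condition limits the number of repairs. In our table the rows are what a context holds during an interaction, and the columns are tests it can run.

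We call a program *discreet* if it does nothing with a received name except compare it with names of its own making. All four programs in (1) and (2) are discreet. The contributions are as follows.

- A finite normal form for discreet programs, in which each closure consults only its own argument.
- An algorithm deciding equivalence of discreet programs at every type (Theorem 3). Contexts are unrestricted.
- Decidability for *all* programs at the types where ν occurs only positively (Corollary 1). There are such types of every order, and the type of (2) is one of them.

This settles the question of Pitts and Stark for those types and for discreet programs, but not for the whole calculus. We make no claim about programs that pass on received names or compare two of them.

Section 2 explains the method on examples, and Section 3 fixes the calculus. Section 4 gives the normal form. Section 5 presents the algorithm and proves it correct. Sections 6 and 7 discuss related and future work.

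## 2. Overview of the approach

A context refers to the program through a variable X. As it runs it acquires further values, namely the results of its calls and the arguments passed to its callbacks. A row of the table records such a collection of values. A column is a term that can be evaluated on them.

### 2.1 Simple example of execution

Take V₁ = λf. (f a ∧ ¬f b), with a and b private, and V₂ = λf. false. A callback given to V₁ runs in two situations: its argument y is a, or it is b.

**Step 1.** Initially the columns only read variables and compare them, so the rows (V₁; y = a) and (V₁; y = b) agree. In either row the context can call X with the callback λz. (z = y). The results are true and false. Equal rows thus have unequal successors, which is an inconsistency in Angluin's sense. We add the column t₁ = X(λz. z = y).

**Step 2.** The rows (V₁) and (V₂) still agree, but t₁ can now serve as a callback. It produces a second inconsistency, and we add t₂ = X(λy. X(λz. z = y)).

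| row | t₁ | t₂ |
|---|---|---|
| V₁ | not applicable | true |
| V₂ | not applicable | false |
| V₁; y = a | true | true |
| V₁; y = b | false | true |

The programs are separated by t₂.

For the left side of (2), swapping a and b preserves the meaning of the closure. This is a local symmetry in the sense of [11]. No column separates y = a from y = b, so every callback answers both calls alike and the closure returns true.

### 2.2 Columns that return names

The program νa. νb. λx. if x = a then b else a reveals a when called on a fresh name, and reveals b when called on a. A context may later hand such names back, possibly as the result of a callback. The table therefore also has columns of type ν. It is *closed* when one more call cannot reveal an existing name that no column already produces.

### 2.3 Rows of unbounded dimension

Consider

L₁ = νs. λu. νp. λf. (f s ⇔ f p) and L₂ = λu. νs. νp. λf. (f s ⇔ f p).

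A context that calls X once receives the same closure from both. With two results G and G′ of calling X, the test G(λy. G′(λz. z = y)) gives false for L₁ and true for L₂.

Rows must therefore hold several closures, each with its own names, and we have no advance bound on how many. The termination argument of [11] needs a bound on the dimension of rows, so it does not apply directly. However, the values in a row form a tree whose height is bounded by the type. For a discreet program, each value mentions only names created along its own branch. Higman's lemma then supplies the chain condition.

## 3. Preliminaries

Types and terms are given by

σ, τ ::= o | ν | σ → τ

M, N ::= x | true | false | if M then N else N′ | M = N | νx. M | λx. M | M N.

The types o and ν are *ground*. Equality compares names. Evaluation is call-by-value, and νx. M binds x to a fresh name. Evaluation always terminates and is deterministic up to the choice of fresh names [14]. We write let x = M in N for (λx. N) M, and **new** for νx. x.

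Two closed terms of the same type are *observationally equivalent*, written M₁ ≈ M₂, if C[M₁] and C[M₂] evaluate to the same Boolean for every closed context C of type o.

We use the nominal-set model of the calculus. Let 𝔸 be the set of names. For a nominal set Y, let TY consist of the expressions νb̄. y, with y ∈ Y and b̄ a finite set of names, modulo renaming of bound names and deletion of bound names outside the support of y. Thus T2 = 2 and T𝔸 = 𝔸 ∪ {new}. Put ⟦o⟧ = 2 and ⟦ν⟧ = 𝔸, and let ⟦σ → τ⟧ be the set of finitely supported functions from ⟦σ⟧ to T⟦τ⟧.

**Theorem 1** ([19]; see also [13, §9.6] and [17, §2.2]). *T is a commutative affine strong monad, and each term Γ ⊢ M : σ denotes, compositionally, an equivariant function ⟦Γ⟧ → T⟦σ⟧. If M evaluates to V while generating the names b̄, then M and νb̄. V have the same denotation.*

We write M ≡ N for equality of denotations. This is a congruence and it implies ≈. It validates the β and η laws for values, associativity of let, and the commutation of let with conditionals and with ν. We often use the following consequence of equivariance: a finitely supported Boolean function of a tuple of distinct names takes the same value on all tuples that avoid its support.

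### 3.1 Discreet terms

Add a ground type ι of *received* names, interpreted as 𝔸. The binder νx still gives x the type ν. An equality test is allowed only if one side has type ν and the other has type ν or ι. There are no coercions. For an ordinary type σ, define σ⁺ and σ⁻ by

o⁺ = o⁻ = o, ν⁺ = ν, ν⁻ = ι, (σ → τ)⁺ = σ⁻ → τ⁺, (σ → τ)⁻ = σ⁺ → τ⁻.

**Definition 1.** A closed term of type σ is *discreet* if it can be given the type σ⁺ in this system. A type is *output-only* if σ⁺ = σ.

Every closed term of an output-only type is discreet. The types ν and o → ν are output-only, and so is (σ → o) → o whenever σ is. This gives output-only types of every order.

### 3.2 Canonical forms

Canonical values and terms are

V ::= true | false | x (of ground type) | λx. C

C ::= V | if x then C else C | if x = y then C else C | νx. C | let y = x V in C.

**Lemma 1.** *From a term M one can compute a canonical C of the same type with C ≡ M. This holds both for the ordinary type system and for that of Section 3.1.*

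The proof is standard and is given in the appendix.

## 4. A normal form for discreet programs

We define queries, blocks and simple values by mutual induction. Let x have type σ₁ → … → σₘ → β, where β is ground and m ≥ 0.

- A *query* to x is a Boolean term x u₁ … uₘ if β = o, and x u₁ … uₘ = a if β is a type of names. The uᵢ are simple values and a is a name.
- A *block* is a term

  (3) νb̄. let z₁ = Q₁ in … let zₙ = Qₙ in case z₁ … zₙ of (r_ε),

  where the Qⱼ are queries and there is a simple value r_ε for each ε ∈ 2ⁿ. The case expression abbreviates nested conditionals.
- A *simple value* is a Boolean constant, a name, or a closure λx. B, where B is a block all of whose queries are addressed to x.

A simple value has nothing free in it except names. Let v be a simple closure with body (3), and let f be any element of the model of its argument type. If b̄ avoids the free names of v and the support of f, then

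(4) v f = νb̄. r_ε, where εⱼ is the truth value of Qⱼ at x = f.

**Lemma 2.** *Let C be a canonical term of type τ⁺ whose free variables are variables ā of type ν and variables x̄ with types of the form σ⁻. One can compute a block, with queries addressed to x̄, that has the same denotation as C in every environment assigning distinct names to ā. If C is a value, the results r_ε of the block mention only names in ā.*

*Proof.* We use induction on C. The subterms met in the induction satisfy the same typing hypotheses. In particular, a variable of type ι occurs only in tests against variables of type ν, and the latter belong to ā or are ν-bound.

*Ground values.* A constant or a name is a block without queries. A Boolean variable needs one query.

*Generation and conditionals.* For νa. C′, apply the induction hypothesis with a added to ā, and then bind a together with b̄. A test a = a′ between two variables of type ν is decided by whether they are the same variable. Every other condition is a query with m = 0. In that case take blocks for the two branches, with disjoint bound names. Generate all these names, ask the condition and all queries of both blocks, and select the result accordingly. The superfluous queries are harmless because T2 = 2, and unused bound names can be deleted.

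*C = λx. C′.* Let (3) be a block for C′. Call a query *outer* if it is not addressed to x. Fix an environment for ā and x̄. An outer query has the same truth value for every choice of b̄ that is fresh for this environment, so its value is the same in every call of the closure.

For each vector δ of answers to the outer queries, let v_δ be the simple closure obtained from λx. (3) by deleting those queries and fixing their answers to δ. Then C denotes v_δ for the actual vector δ. The required block generates b̄, asks the outer queries, and returns v_δ. The free names of v_δ lie in ā.

*C = let y = x U in C′.* Take a block for U, with results r_δ, and a block for C′, with bound names c̄ and results s_ε. Fix an environment. Then U denotes r_δ for the actual answer vector δ, and r_δ mentions only ā.

Write x r_δ = νd̄. g with d̄ fresh, and choose c̄ fresh for the environment, for d̄ and for g. A query to y in the block for C′ mentions only names in ā and c̄, so it avoids d̄. Its truth value at y = g therefore equals that of the query obtained by replacing y with x r_δ. The selected result s_ε does not mention d̄, so the binder νd̄ can be deleted.

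The required block generates the bound names of both blocks and asks:

- the queries of the block for U;
- the queries of the block for C′ that are not addressed to y;
- for every δ, each query to y with y replaced by x r_δ.

The first group determines δ. The other two groups then determine ε, and the block returns s_ε. ∎

Let M₁ and M₂ be closed discreet terms of type σ. Apply Lemmas 1 and 2 to the thunks λu. Mᵢ, where u : o is unused. There are no free variables to query, so we obtain closed simple values

v₁ ≡ λu. M₁ and v₂ ≡ λu. M₂, of type θ = o → σ.

We fix these for the next section, where we return to the ordinary type system. Let N bound the number of queries in any block occurring in v₁ or v₂.

## 5. An Angluin-style algorithm for equivalence

### 5.1 Rows and columns

A *shape* is a finite rooted tree whose nodes carry typed variables. The root carries one variable X : θ. Every other node is attached to a variable x of its parent, of some type (σ₁ → … → σₘ → β) → τ with β ground. It is either

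- a *query node*, carrying variables y₁ : σ₁, …, yₘ : σₘ, or
- an *answer node*, carrying one variable r : τ.

Any number of nodes may be attached to the same variable. Types shrink along branches, so all shapes have height at most some h that depends only on θ. We write Σ?x and Σ!x for the shape Σ with one more query node or answer node attached to x.

A *position* on Σ assigns simple values to its variables, from the root downwards. The variable X receives v₁ or v₂. Consider a node attached to x, where the value of x is a closure with body (3). We instantiate b̄ with a *batch* of names disjoint from the batches of all other nodes. A query node then receives the arguments of one query Qⱼ. An answer node receives one result r_ε.

The *names of p* are those in its batches. A position is determined up to a permutation of names by its *choices*: the index 1 or 2 at the root, and j or ε elsewhere. Every closure in a position is a renamed subterm of v₁ or v₂, so the choices come from a fixed finite set. Hence the positions on each shape form finitely many orbits, and we work with representatives. We write p?j and p!ε for the extensions of p to Σ?x and Σ!x.

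A *test* on Σ is a term t of ground type whose free variables belong to Σ. Its value t[p] is a Boolean, a name of p, or new. It is computed by substituting the values of p and evaluating.

In proofs we also allow a test to have *spare* variables c̄ of type ν. In that case t[p] means (νc̄. t)[p].

An *embedding* of shapes is an injective map on nodes that preserves the root, parents, kinds of nodes, and the variable to which each node is attached. Along an embedding Σ₀ → Σ, positions on Σ restrict to positions on Σ₀, and a test on Σ₀ becomes a test on Σ by renaming its variables. We call this an *instance* of the test. Its value at p is the value of the original test at the restriction of p.

Let Φ be a test of type β on Σ?x, and let p be a position on Σ. Define p·Φ = p!ε, where εⱼ is true exactly when

- Φ[p?j] = true, if β = o;
- Φ[p?j] is the name on the right side of Qⱼ, as instantiated in p?j, if β = ν.

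Thus p·Φ is the result of calling x with the callback Φ. For a value w of a test at an extension of p, let ⌊w⌋ₚ be new if w is a name that does not belong to p, and w otherwise.

**Lemma 3.** *Let W be a term over Σ of the argument type of x that is either a value or of ground type. Let B be a test on Σ!x. Both may have spare variables. Then*

(let r = x W in B)[p] = ⌊ B[p·Φ] ⌋ₚ, *where* Φ = W y₁ … yₘ.

*Proof.* Give the spare variables distinct names outside p, and let f be the value of W. If W has ground type and generates its result, treat that name as one more spare name. Then f is supported by the names of p and the spare names.

Choose b̄ outside all of these and apply (4). Extending p by the arguments of Qⱼ gives p?j. A spare name never equals the right side of a query, so the truth value of Qⱼ at f is the εⱼ in the definition of p·Φ. Extending p by r_ε gives p!ε, and B is evaluated there. Finally, binding b̄ and the spare names turns a result among them into new and leaves other results unchanged. ∎

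An *observation table* is a finite set E of tests, each with its shape. It has finitely many instances on any shape. The *questions* on Σ are the instances of type o and the equations g = g′ between instances of type ν. Such an equation is true at p exactly when g[p] = g′[p] ≠ new.

For positions on the same shape, write p ∼ q if every question has the same answer at p and at q. This relation is preserved by restriction.

A *leaf* of type o is a Boolean constant. A leaf of type ν is **new** or an instance of type ν. A *probe* is a decision tree that asks questions and returns a leaf. We identify probes that return the same leaf for every vector of answers, so each shape has finitely many.

**Definition 2.** Let Σ range over shapes, x over variables of Σ of function type, and Φ over probes on Σ?x of the appropriate type.

- E is *closed* if, whenever an instance g′ on Σ!x takes at p·Φ a value that is a name of p, some instance g on Σ takes this value at p.
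- E is *consistent* if p ∼ q implies p·Φ ∼ q·Φ.

A failure of either condition is a *defect* on Σ.

Let E₀ contain, for each shape consisting of a single branch and each of its variables z of ground type, the test z. This set is finite. Every ground variable of every shape is an instance of a test in E₀.

Figure 1 gives the algorithm. There p₁ and p₂ are the positions X = v₁ and X = v₂ on the one-node shape. When m = 0, the term λȳ. Φ is just Φ.

```
1  E ← E₀
2  while E is not closed or not consistent
3      if E is not closed
4          find Σ, x, Φ, p, g′ witnessing this
5          E ← E ∪ { let r = x (λȳ.Φ) in g′ }
6      else
7          find Σ, x, Φ, p ∼ q and a question t with t[p·Φ] ≠ t[q·Φ]
8          E ← E ∪ { let r = x (λȳ.Φ) in t }
9  return whether p₁ ∼ p₂
```

**Figure 1.** The decision procedure. The tests added in lines 5 and 8 have shape Σ.

### 5.2 Finding defects

Definition 2 ranges over infinitely many shapes. The next lemma makes lines 2, 3, 4 and 7 effective.

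**Lemma 4.** *Suppose the shapes of the tests in E have at most d nodes. If E has a defect, then it has a defect of the same kind on a shape with at most h + 1 + 2d(2N² + N + 1) nodes.*

*Proof.* Take a defect on Σ with probe Φ. Let P consist of the positions p?j and, for a consistency defect, the positions q?j. Then |P| ≤ 2N.

For each pair in P that reaches different leaves of Φ, select a question on which the pair differs. There are at most 2N² such pairs. Also select the at most 2N leaves reached, and the witness t or g′. Each instance comes with an embedding, whose image is closed under ancestors. So a question uses at most 2d nodes and a leaf uses at most d.

Let Σ₀ ⊆ Σ consist of the branch leading to x and all nodes of Σ used by the selected items. It satisfies the stated bound. Let Φ₀ ask the selected questions and return the leaf reached by any member of P with those answers. If there is no such member, it returns false or **new**. This is a well-defined probe on Σ₀?x, and it agrees with Φ on P.

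Let p₀ be the restriction of p to Σ₀. Then p₀·Φ₀ is the restriction of p·Φ, and likewise for q.

For a consistency defect, p₀ ∼ q₀, and t still separates p₀·Φ₀ from q₀·Φ₀.

For a closedness defect, g′ still returns the same name a. This name belongs to p₀·Φ₀ and lies outside the last batch, so it is a name of p₀. No instance on Σ₀ returns a, because such an instance is also an instance on Σ. ∎

Up to isomorphism there are finitely many shapes within the bound. Each has finitely many orbits of positions, questions and probes. Defects can therefore be found by exhaustive search.

### 5.3 Correctness

We first show that a closed and consistent table accounts for every context. This is why no equivalence queries to a teacher are needed.

**Lemma 5.** *Let E ⊇ E₀ be closed and consistent. Let B be a canonical test on Σ, possibly with spare variables. For every ∼-class K of positions on Σ there is a leaf ℓ such that B[p] = ℓ[p] for all p ∈ K. Consequently, some probe agrees with B on all positions on Σ.*

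*Proof.* The second assertion follows from the first: ask all questions and return the leaf of the resulting class. We prove the first by induction on the size of B, for all shapes at once.

*Values.* A Boolean constant is a leaf. A Boolean variable is a question, so it is constant on K. A name variable of Σ is an instance, and a spare variable has value new.

*Conditionals and generation.* A condition on variables of Σ is a question. An equality involving a spare variable holds exactly when both sides are that variable. In either case the same branch is taken throughout K, and the induction hypothesis applies to it. For νc. B′, regard c as spare.

*B = let r = x W in B′.* Define a canonical test W♭ on Σ?x by recursion on the type of W. If W is ground, put W♭ = W. If W = λy₁. C, replace each value W′ that C returns by W′♭, formed with the variables y₂, …, yₘ. The commuting laws give W♭ ≡ W y₁ … yₘ. Since W♭ arises by erasing abstractions from W, it is smaller than B.

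By induction, some probe Φ agrees with W♭ on all positions on Σ?x. Lemma 3 gives

B[p] = ⌊ B′[p·Φ] ⌋ₚ.

By consistency, the positions p·Φ with p ∈ K lie in a single class. By induction, B′ agrees on that class with a leaf ℓ′. If ℓ′ is a Boolean constant or **new**, take ℓ = ℓ′.

Otherwise ℓ′ is an instance g′ of type ν. If there is no p ∈ K for which g′[p·Φ] is a name of p, take ℓ = **new**. If there is such a position p*, closedness provides an instance g on Σ with

g[p*] = g′[p*·Φ] ≠ new.

The equation g = g′ is a question on Σ!x. It is true at p*·Φ, and hence at p·Φ for every p ∈ K. So g′[p·Φ] = g[p], and this value is a name of p. Take ℓ = g. ∎

We now show that only finitely many repairs take place.

**Theorem 2.** *The algorithm of Figure 1 terminates.*

*Proof.* Consider finite rooted trees of height at most h with labels from a finite set. Order them by injective maps that preserve the root, parents and labels. This is a well-quasi-order, by induction on h: a tree consists of a root label and a finite list of lower trees, and Higman's lemma [6] applies to the list. So in every infinite sequence of such trees, some tree embeds into a later one.

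Suppose line 8 is executed infinitely often. For each execution, label every node of Σ with its kind, the index of the variable it is attached to, and its choices in p and in q. These labels come from a finite set. Some earlier labelled tree, with positions p and q, therefore embeds into a later one, with positions p′ and q′. Up to permutations of names, p′ and q′ restrict to p and q.

By Lemma 3, the test added at the earlier execution separates p from q. Its instance along the embedding separates p′ from q′. This contradicts p′ ∼ q′ at the later execution.

Suppose line 5 is executed infinitely often. Label Σ in the same way, using the choices of p alone. In addition, mark the node whose batch contains the name g′[p·Φ], and record the index of that name in the batch. Again an earlier tree embeds into a later one, and the embedding sends the marked name to the marked name.

By Lemma 3, the test added at the earlier execution returns the earlier marked name. Its instance returns the later marked name, so the later execution had no defect to repair. This is a contradiction. ∎

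**Theorem 3.** *Observational equivalence of closed discreet terms is decidable at every type. For inequivalent terms, a separating context can be computed.*

*Proof.* Compute v₁ and v₂ as in Section 4 and run the algorithm. It is effective by Lemma 4 and terminates by Theorem 2.

If p₁ ≁ p₂, some question t, whose only variable is X, separates them. Since vᵢ ≡ λu. Mᵢ, the context (λX. t)(λu. [ ]) separates M₁ from M₂.

Suppose p₁ ∼ p₂, and let C be any closed context of type o. By Lemma 1, C[X true] has a canonical form B, which is a test on the one-node shape. As Mᵢ is closed and Mᵢ ≡ vᵢ true, the term C[Mᵢ] evaluates to B[pᵢ]. Lemma 5 gives B[p₁] = B[p₂]. Hence M₁ ≈ M₂. ∎

**Corollary 1.** *At every output-only type, observational equivalence of arbitrary closed terms is decidable.*

When the terms are equivalent, the final table is a finite certificate of this fact, and Lemma 4 shows how to check it.

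## 6. Related work

The closest result is the first-order decision procedure of Pitts and Stark [14, 18], based on logical relations. Sabok, Staton, Stein and Wolman [17] refine it into a normalization algorithm, again at first order. These procedures handle first-order terms that are not discreet, so Theorem 3 does not subsume them. They do not reach the type of (2).

At higher types, Stark [18] proves (2) with a strengthened logical relation. Benton and Koutavas [3] give a sound and complete bisimulation method, in which the bisimulation must be supplied by the user. Nominal game semantics [1] and the method of Tzevelekos [21] also establish such equivalences. None of these is a decision procedure.

Jeffrey and Rathke [7] obtain full abstraction after adding references. Murawski and Tzevelekos [12] classify the decidable types of a language with ground references. Their contexts have state and can distinguish the two sides of (2), so their results concern a different equivalence.

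The equivariant observation table, and the pattern of finding and repairing defects on orbit representatives, come from Moerman et al. [11], who build on Angluin [2] and on nominal automata [4]. Their progress measure counts orbits, supports and local symmetries of rows of bounded dimension. We replace it by a well-quasi-order. Saturation of this kind is familiar from well-structured transition systems [5], and trees of bounded height play a similar role in Meyer's depth-bounded π-calculus [10].

Small typed languages do not always have decidable equivalence: Loader [8] proved undecidability for finitary PCF. That language has divergence, which the ν-calculus lacks. We use totality when Lemma 2 and the probes ask questions whose answers may be discarded.

## 7. Discussion and future work

We have decided observational equivalence at all types for discreet programs, and for all programs at output-only types.

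Discreetness is used in Lemma 2, and the rest of the proof depends on two of its consequences. Closures range over finitely many orbits, and each mentions only names from its own branch. A closure such as λx. f x, with f : ν → o supplied by the context, can depend on arbitrarily many names. A closure that retains received names can link different branches. Our argument covers neither situation. A natural next case is that of types in which ν occurs only negatively.

We give no upper bound on the running time and have not implemented the procedure. No elementary bound is possible, since the problem includes the evaluation of closed simply typed Boolean terms [9, 20]. It would be useful to know the complexity at fixed order, and whether the size of the rows needed can be bounded without Higman's lemma.

## A. Omitted proofs

**Proof of Lemma 1.** We use hereditary substitution [16] with the laws of the computational λ-calculus [15]. Every step preserves typing in both systems.

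We first show, by induction on σ, that let x = C in D has a computable canonical form whenever C : σ and D are canonical. Commuting the let with the conditionals, generators and lets of C reduces the claim to the case where C is a value V. We then substitute V for x by an inner induction on D.

If σ is ground, the result is canonical once conditionals on constants are resolved. If σ = σ₁ → σ₂, then V = λz. C′, and x occurs only in subterms let y = x W in D′. The inner induction gives canonical forms W₁ and D₁ for the substitution instances of W and D′. The subterm becomes

let y = (let z = W₁ in C′) in D₁.

These two lets have the smaller types σ₁ and σ₂, so the outer induction applies.

Now define η(x) = x at ground types, and η(x) = λz. let y = x η(z) in η(y) at function types. This is a canonical value with η(x) ≡ x. The lemma follows by induction on M. Abstraction and generation preserve canonical forms. An application M N equals

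let x = M in let z = N in let y = x η(z) in η(y),

to which the first part applies. Conditionals and equality tests are treated in the same way, by binding their operands with let. ∎
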